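\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\Ch}{\mathsf{C}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\OS}{OS}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Branched polymers and subspace arrangements]{Branched polymers and subspace arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{branched polymers, subspace arrangement, characteristic polynomial, Morse inequalities, Orlik--Solomon algebra}

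\begin{abstract}
M\'esz\'aros and Postnikov \cite{mp} computed the volume of the branched polymers of a complex hyperplane arrangement from its characteristic polynomial. We extend their formula to all complex subspace arrangements with generic radii, and show that it is the Euler characteristic case of a system of Morse inequalities between volumes of polymers and Betti numbers of the intersection lattice. For hyperplane arrangements we bound the volume of every family of strata by a dimension count in the Orlik--Solomon algebra. It follows that in every dimension $D\geq 2$ the minimum over all radii of the normalized volume of connected polymers is $|\chi_\A(0)|$. Finally, we give a counterexample to the conjecture of \cite{mp} on the homotopy type of the space of connected polymers.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Brydges and Imbrie \cite{bi} found exact formulas for the volume of the space of {\bf branched polymers}, the connected packings of $n$ labeled congruent balls in $\R^D$. Measured by the directions of the contacts, this volume is $(n-1)!(2\pi)^{n-1}$ for $D=2$ and $n^{n-1}(2\pi)^{n-1}$ for $D=3$. Kenyon and Winkler \cite{kw} gave elementary proofs, based on the fact that the planar volume does not change when the disks are given different radii. M\'esz\'aros and Postnikov \cite{mp} defined polymers for any central hyperplane arrangement $\A$ of rank $r$ in $\C^r$, and proved that their $q$-volume is $(-2\pi)^r\chi_\A(-q)$ for all radii, where $\chi_\A$ is the characteristic polynomial. Helmuth \cite{h} then defined polymers of $\A$ in $\R^D$ and expressed their volume through Mayer integrals in $\R^{D-2}$. For $D>2$ the volume depends on the radii, so it is no longer a combinatorial invariant of $\A$.

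In this paper we replace the hyperplanes by complex subspaces of arbitrary codimensions. This includes polymers in every even dimension, as well as polymers whose constraints involve many particles at once. We give each stratum of the space of polymers an explicit nonnegative volume. On strata whose contacts form a tree it is the usual volume, up to normalization. On strata with cycles it vanishes in the plane but can be positive in higher dimensions, and these strata account exactly for the dependence on the radii. The $(q,t)$-volume is the sum of the volumes of all strata, with $q$ marking the corank, as in \cite{mp}, and $t$ marking the number of contacts.
\medskip

\noindent{\bf Theorem.} {\it Let $\A$ be an arrangement of linear subspaces of $\C^r$ with intersection $0$. For generic radii, the $(q,t)$-volume of its space of branched polymers is
$$(2\pi)^r\big(\beta_\A(q,t)+(1+t)E(q,t)\big),$$
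where $\beta_\A$ is the generating polynomial of the Betti numbers of the intersection lattice and $E$ has nonnegative coefficients. At $t=-1$ it equals $(2\pi)^r\chi_\A(q)$, independently of the radii.}
\medskip

For hyperplanes $E=0$, all radii are allowed, and we recover the theorem of \cite{mp}. Our method also says more about hyperplane arrangements themselves. It shows that the normalized volumes of the individual planar strata form a point of the base polytope of the monomials in the Orlik--Solomon algebra. From this we deduce that the planar formula is the equality case of an inequality valid in all dimensions, odd or even: {\it for a real hyperplane arrangement, any $D\geq2$ and any radii, the volume of connected polymers in $\R^D$ is at least $|\chi_\A(0)|\vol(S^{D-1})^r$, and this bound is attained.} For congruent balls the inequality follows from \cite{bi} and Groeneveld's bound on Mayer coefficients \cite{gr}. For general radii and arrangements it appears to be new.

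The paper is arranged as follows. Section \ref{sec:braid} describes the result for balls in $\R^{2d}$. Section \ref{sec:arr} defines the volumes and states the Theorem precisely, and Section \ref{sec:proof} proves it. In Section \ref{sec:os} we relate the volumes of planar strata to the Orlik--Solomon algebra, and in Section \ref{sec:dim} we obtain the sharp bound in $\R^D$. In Section \ref{sec:top} we bound the Betti numbers of the complement of $\A$ by volumes, and we disprove the conjecture that closes \cite{mp}.

\section{Polymers of balls in even dimensions}
\label{sec:braid}

We begin with the braid arrangement, where the role of the cycles is easiest to see. Consider points $x_1,\ldots,x_n\in\C^d$, up to a common translation, subject to $|x_i-x_j|\geq R_{ij}$ for given $R_{ij}>0$. The {\bf contact graph} of such a configuration has an edge $ij$ whenever $|x_i-x_j|=R_{ij}$.

Let $\Gamma$ be a tree on $[n]$. Choose the vectors $x_i-x_j$, $ij\in\Gamma$, independently and uniformly on the spheres of radii $R_{ij}$, and let $v(\Gamma)$ be the probability that all the other inequalities hold strictly. The volume studied in \cite{bi,kw,h} is $\vol(S^{2d-1})^{n-1}\sum_\Gamma v(\Gamma)$.

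For $d=1$ the sum over trees is $(n-1)!$. Now take $d=2$, $n=3$ and all $R_{ij}=1$. The Hermitian product of two independent uniform unit vectors in $\C^2$ is uniform in the unit disk, and $v(\Gamma)$ is the probability that its real part exceeds $-1/2$. Hence the three trees contribute
\begin{equation}\label{three}
3\Big(\frac23+\frac{\sqrt3}{4\pi}\Big)=2+\frac{3\sqrt3}{4\pi}.
\end{equation}
The excess over the planar value $2$ will turn out to be the volume of the stratum in which all three pairs touch.

In general, the next section defines $v(\Gamma)\geq0$ for every graph $\Gamma$. Let $w_g$ be the sum of $v(\Gamma)$ over the connected graphs on $[n]$ with $n-1+g$ edges. For every $d$ and generic $R_{ij}$ we will see that
\begin{equation}\label{braid}
w_0-w_1+w_2-\cdots=(n-1)!,
\end{equation}
and that the partial sums of this finite series are alternately upper and lower bounds for $(n-1)!$.

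\section{Polymers associated to a subspace arrangement}
\label{sec:arr}

This section contains the definition of the volumes and the statement of the main theorem.

Let $h_i:\C^r\to\C^{d_i}$, $i\in[N]$, be surjective linear maps with $d_i\geq1$. Let $\A$ be the arrangement of their kernels $H_i$. For $S\subset[N]$ put $H_S=\bigcap_{i\in S}H_i$, and let $r(S)$ be its complex codimension. We call $S$ {\bf spanning} if $H_S=0$, and we assume that $[N]$ is spanning. When we speak of a hyperplane arrangement, we mean that all $d_i=1$ and that the $H_i$ are distinct.

Fix radii $R_i>0$. Using the standard Hermitian norms, put
$$G_i=h_i^*h_i/R_i^2,\qquad Q_i(x)=x^*G_ix=|h_i(x)|^2/R_i^2.$$
The {\bf space of branched polymers} is $P_\A=\{x\in\C^r\mid Q_i(x)\geq1 \mbox{ for all } i\}$. Its strata are the sets
$$P_\A^S=\{x\in M_S\mid Q_j(x)>1\mbox{ for }j\notin S\},$$
where $M_S=\{x\in\C^r\mid Q_i(x)=1\mbox{ for }i\in S\}$. The union of the strata with $S$ spanning is the {\bf space of connected branched polymers} $CP_\A$.

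The radii are {\bf generic} if, for every $S$, the real differentials $dQ_i$, $i\in S$, are linearly independent at all points of $M_S$. By Sard's theorem almost all radii are generic. For such radii $M_S$ is a manifold, which is compact if $S$ is spanning. It carries the smooth positive measure $\sigma_S=dx/\prod_{i\in S}dQ_i$, where $dx$ is Lebesgue measure. For $j\notin S$ the subset $M_{S\cup\{j\}}$ has $\sigma_S$-measure zero.

Let $\Delta_S=\{\lambda\in\R_{>0}^S\mid\sum\lambda_i<1\}$ and $G_\lambda=\sum_{i\in S}\lambda_iG_i$. With brackets denoting a coefficient, define
\begin{equation}\label{J}
J_S(x,\lambda)=\Big[\prod_{i\in S}\xi_i\Big]\det\Big(G_\lambda+\sum_{i\in S}\xi_i\,G_ixx^*G_i\Big).
\end{equation}
Let $W=W(x)$ be the $r\times|S|$ matrix with columns $G_ix$, and let $Z=\ker W^*$. The determinant in (\ref{J}) is affine in each $\xi_i$, so $J_S=[\xi^{|S|}]\det(G_\lambda+\xi WW^*)$. Therefore $J_S=0$ if $\rank W<|S|$. If $\rank W=|S|$, an orthonormal basis adapted to $Z^\perp\oplus Z$ gives
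\begin{equation}\label{JW}
J_S(x,\lambda)=\det(W^*W)\det(G_\lambda|_Z),
\end{equation}
where $G_\lambda|_Z$ is the restriction of the Hermitian form $G_\lambda$. In particular $J_S\geq0$ for $\lambda\in\Delta_S$.

For spanning $S$ define a measure $\nu_S$ on $M_S$, and the {\bf normalized volume} $v(S)$, by
$$d\nu_S(x)=\frac{r!}{\pi^r}\Big(\int_{\Delta_S}J_S(x,\lambda)\,d\lambda\Big)d\sigma_S(x),\qquad v(S)=\nu_S(P_\A^S).$$
The measure $\nu_S$ depends only on the constraints in $S$. It does not depend on the linear coordinates on $\C^r$, because a change of coordinates multiplies $J_S$ and $\sigma_S$ by reciprocal factors. For arbitrary $S$ we follow \cite{mp} and compute $v(S)$ in the arrangement $\{H_i/H_S\mid H_i\supset H_S\}$ in $\C^r/H_S$. There $S$ is spanning and the radii are still generic. We set $v(\emptyset)=1$. The {\bf $(q,t)$-volume} of $P_\A$ is
$$\vol_{q,t}P_\A=(2\pi)^r\sum_{S\subset[N]}v(S)\,q^{r-r(S)}t^{|S|}.$$

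Let us compare this with the earlier definitions. Suppose that $S$ is spanning and $\sum_{i\in S}d_i=r$, as is the case for a tree. In the coordinates $h_i(x)/R_i$, $i\in S$, the manifold $M_S$ is a product of unit spheres, and the matrix in (\ref{J}) is block diagonal. We find that $J_S=\prod\lambda_i^{d_i-1}$, whose integral over $\Delta_S$ is $\prod(d_i-1)!/r!$. The total mass of $\sigma_S$ is $\pi^r/\prod(d_i-1)!$. Thus $\nu_S$ is the uniform probability measure on the product of spheres, as in Section \ref{sec:braid}. On the other hand, $v(S)=0$ whenever $|S|>r(S)$. For a hyperplane arrangement these two rules define every $v(S)$, even for nongeneric radii, and $\vol_{q,1}P_\A$ is the $q$-volume of \cite{mp}.

The {\bf intersection lattice} $L_\A$ consists of the subspaces $H_S$, ordered by reverse inclusion. For $X\in L_\A$ with $X\neq\C^r$, let $\beta_j(X)$ be the dimension of the reduced homology $\widetilde H_{j-2}$, with complex coefficients, of the open interval $(\C^r,X)$. Let $\beta_0(\C^r)=1$ and $\beta_j(\C^r)=0$ for $j\neq0$. Put
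$$\beta_\A(q,t)=\sum_{X\in L_\A}\sum_j\beta_j(X)\,q^{\dim X}t^j.$$
The M\"obius function $\mu(\C^r,X)$ equals $\sum_j(-1)^j\beta_j(X)$, so $\beta_\A(q,-1)$ is the characteristic polynomial $\chi_\A(q)=\sum_X\mu(\C^r,X)q^{\dim X}$.

\begin{theorem}\label{main}
For generic radii there is a polynomial $E$ with nonnegative real coefficients such that
\begin{equation}\label{morse}
\vol_{q,t}P_\A=(2\pi)^r\big(\beta_\A(q,t)+(1+t)E(q,t)\big).
\end{equation}
In particular,
\begin{equation}\label{euler}
\vol_{q,-1}P_\A=(2\pi)^r\chi_\A(q).
\end{equation}
If $\A$ is a hyperplane arrangement, then {\rm(\ref{morse})} holds for all positive radii, with $E=0$.
\end{theorem}

For hyperplanes only the sets with $|S|=r(S)$ contribute. Hence $\vol_{q,1}P_\A=(-1)^r\vol_{-q,-1}P_\A=(-2\pi)^r\chi_\A(-q)$, which is \cite[Theorem 1]{mp}.

For subspaces some condition on the radii is necessary. In $\C^2$ take $Q_1=|x_1|^2$, $Q_2=|x_2|^2$ and $Q_3=(Q_1+Q_2)/2$. The only nonempty stratum of $CP_\A$ has $|S|=3>r$, although $\chi_\A(0)=1$.

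\section{The proof of Theorem \ref{main}}
\label{sec:proof}

The proof rests on three lemmas, in all of which the radii are generic. The first shows that the measures $\nu_S$ give a fractional partition of the poset of spanning sets into intervals. This alone implies (\ref{euler}). The other two compare volumes with ranks of matrices, and they give the positivity of $E$.

The first lemma is a localization identity of the type in \cite{dh}, and it can also be viewed as a case of the Cauchy--Fantappi\`e formula for domains with corners \cite{rs}. Localization was first applied to polymers in \cite{bi}. We give a direct proof.

\begin{lemma}\label{part} {\rm(Partition Lemma)} For every spanning set $A$,
$$\sum_{S\subset A,\ S\ \mathrm{spanning}}\nu_S\{x\in M_S\mid Q_j(x)<1\mbox{ for }j\in A\setminus S\}=1.$$
\end{lemma}

\begin{proof}
Fix a smooth unbounded function $\psi$ on $\R$ which vanishes on $(-\infty,0]$ and has positive derivative on $(0,\infty)$. For $\e>0$ and $i\in A$ put
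$$\tau_i=\psi\Big(\frac{Q_i-1}{\e}\Big),\qquad \tau_i'=\frac1\e\,\psi'\Big(\frac{Q_i-1}{\e}\Big).$$
Let $f=\sum_{i\in A}\tau_iQ_i$ and $\Omega=\{f\leq1\}$. The function $f$ vanishes near $0$ and has positive radial derivative wherever it is positive. It tends to infinity along every ray, since $A$ is spanning. So $\partial\Omega$ is a smooth radial graph over the unit sphere, and it is invariant under the rotations $x\mapsto e^{\ii\theta}x$.

The $1$-form $\alpha=\sum_{i\in A}\tau_i\im(x^*G_i\,dx)$ is rotation invariant, and its value on the generator $\ii x$ of the rotations is $f$. Thus $\alpha$ is a connection form on the Hopf bundle $\partial\Omega\to\C P^{r-1}$. The integral of $\alpha\wedge(d\alpha)^{r-1}$ over $\partial\Omega$ is the same for all connection forms, because their curvatures are cohomologous. For the connection form $\im(x^*dx)/|x|^2$ it is $(2\pi)^r$.

We have $\alpha=\im\partial u$, where $u=\sum_{i\in A}\e\Psi((Q_i-1)/\e)$ and $\Psi'=\psi$. Hence $d\alpha=\ii\partial\bar\partial u$, and $(d\alpha)^r$ is $2^rr!\,dx$ times the determinant of the complex Hessian of $u$. Stokes' theorem now gives
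\begin{equation}\label{stokes}
\frac{r!}{\pi^r}\int_\Omega\det\Big(\sum_{i\in A}\tau_iG_i+\sum_{i\in A}\tau_i'\,G_ixx^*G_i\Big)dx=1.
\end{equation}
Expand the determinant as $\sum_{S\subset A}\widetilde J_S(x,\tau)\prod_{i\in S}\tau_i'$. Here $\widetilde J_S$ is a polynomial in $x,\bar x,\tau$, which reduces to $J_S$ when $\tau_j=0$ for all $j\in A\setminus S$.

We let $\e\to0$ in the term indexed by $S$. On $\Omega$ we have $\tau_i\leq1$, and so $Q_i\leq1+\e\psi^{-1}(1)$, for all $i\in A$. Thus $\Omega$ stays bounded, and the term is supported in a shrinking neighborhood of $M_S$. By genericity we can use as coordinates on this neighborhood the values $Q_i(x)$, $i\in S$, and the projection $x_0\in M_S$ of $x$. Substituting $\lambda_i=\tau_i\in(0,1]$ for $Q_i$ turns $\prod_{i\in S}\tau'_i\,dx$ into $(1+o(1))\,d\lambda\,d\sigma_S(x_0)$. The remaining integrand ${\bf 1}_\Omega\widetilde J_S$ is bounded uniformly in $\e$.

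Fix $\lambda$ and $x_0$, so that $x\to x_0$. If $Q_j(x_0)>1$ for some $j\in A\setminus S$, then $x\notin\Omega$ for small $\e$. If $Q_j(x_0)<1$ for all $j\in A\setminus S$, then these $\tau_j$ vanish for small $\e$, and $f(x)\to\sum\lambda_i$. The remaining points $x_0$ form a null set. By bounded convergence, the term tends to
$$\frac{r!}{\pi^r}\int_{M_S\cap\{Q_j<1,\ j\in A\setminus S\}}\int_{\Delta_S}J_S\,d\lambda\,d\sigma_S.$$
If $S$ is not spanning, the matrix in (\ref{J}) annihilates $H_S\neq0$, so $J_S=0$. The lemma follows from (\ref{stokes}).
\end{proof}

Next we construct polynomials of high degree which concentrate on a prescribed part of $M_S$. The idea of counting dimensions with such functions comes from Demailly's holomorphic Morse inequalities \cite{d} and their proof by Bergman kernels \cite{be}.

Let $S$ be spanning, let $s=|S|$, and put $T_S=\{y\in\C^r\mid Q_i(y)\leq1\mbox{ for }i\in S\}$. Let $\f(x,\lambda)$ be a smooth real function with compact support in $\{x\in M_S\mid\rank W(x)=s\}\times\Delta_S$, extended by zero. For a positive integer $k$, $x\in M_S$ and $y\in\C^r$ define
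\begin{equation}\label{kernel}
K_k(y,x)=\frac{k^{r-s}}{\pi^r}\sum_{m\in\Z_{>0}^S}(\f J_S)(x,m/k)\prod_{i\in S}(x^*G_iy)^{m_i}.
\end{equation}
This is a holomorphic polynomial in $y$ of degree at most $k$.

\begin{lemma}\label{peak}
For every integer $p\geq0$ there is a constant $C_p$ such that
\begin{equation}\label{decay}
|K_k(y,x)|\leq C_p\,k^r\big(1+k|y-x|^2+k|\im W(x)^*y|\big)^{-p}
\end{equation}
for all $k$, all $x\in M_S$ and all $y\in T_S$. As $k\to\infty$,
\begin{align}
k^{-r}\int K_k(x,x)\,d\sigma_S(x)&\to\pi^{-r}\iint\f J_S\,d\lambda\,d\sigma_S,\label{trace}\\
k^{-r}\iint|K_k(y,x)|^2\,d\sigma_S(y)\,d\sigma_S(x)&\to\pi^{-r}\iint\f^2J_S\,d\lambda\,d\sigma_S.\label{hs}
\end{align}
\end{lemma}

\begin{proof}
Let $u_i=x^*G_iy$ be the coordinates of $W^*y$. For $y\in T_S$ the Cauchy--Schwarz inequality gives $|u_i|\leq1$. Multiplying the sum in (\ref{kernel}) by $(1-u_i)^p$ replaces its coefficients by their $p$th differences in $m_i$. These differences are $O(k^{-p})$, and only $O(k^s)$ of them are nonzero. Thus $|1-u_i|^p|K_k|=O(k^{r-p})$ for every $p\geq0$, uniformly in $x$ and $y$. Moreover
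$$|\im u_i|\leq|1-u_i|,\qquad Q_i(y-x)=Q_i(y)+1-2\re u_i\leq2|1-u_i|.$$
Since $\sum_{i\in S}Q_i$ is positive definite, (\ref{decay}) follows. At $y=x$ all the $u_i$ equal $1$, so (\ref{trace}) is the convergence of a Riemann sum.

To prove (\ref{hs}), fix $x$ in the projection $F\subset M_S$ of the support of $\f$. For $y\in M_S$ put $\zeta=W^*(y-x)$, so that $u_i=1+\zeta_i$ and
\begin{equation}\label{zeta}
\re\zeta_i=-Q_i(y-x)/2.
\end{equation}
The tangent space of $M_S$ at $x$ is given by $\re\zeta=0$. Therefore $\im\zeta\in\R^S$ and the orthogonal projection of $y-x$ to $Z$ are coordinates on $M_S$ near $x$. The map $W^*:Z^\perp\to\C^S$ has real Jacobian $\det(W^*W)$, and $dQ_i=2\,d\re\zeta_i$ at $x$. So in these coordinates the density of $\sigma_S$ at $x$ is $2^{-s}/\det(W^*W)$. As $F$ is compact, the charts can be taken of uniform size and with uniformly bounded densities. By (\ref{decay}), the points $y$ outside the chart contribute $o(1)$ to (\ref{hs}).

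Let $y$ be the point with coordinates $(\theta/k,z/\sqrt k)$, where $\theta\in\R^S$ and $z\in Z$. This rescaling has Jacobian $k^{-s}k^{-(r-s)}=k^{-r}$. For fixed $\theta$ and $z$ we have $y-x=O(k^{-1/2})$. Then (\ref{zeta}) gives $\zeta=O(1/k)$, so $y-x=z/\sqrt k+O(1/k)$ and $k\zeta_i\to\ii\theta_i-Q_i(z)/2$. It follows that
$$k^{-r}K_k(y,x)\to\pi^{-r}\int_{\Delta_S}(\f J_S)(x,\lambda)\,e^{\ii\lambda\cdot\theta-z^*G_\lambda z/2}\,d\lambda.$$
By (\ref{decay}) the left side has modulus at most $C_p(1+|z|^2+|\theta|)^{-p}$, uniformly in $x$. Dominated convergence and Plancherel's theorem in $\theta$ show that $k^{-r}\int|K_k(y,x)|^2d\sigma_S(y)$ is uniformly bounded and tends to
$$\frac{\pi^{-2r}(2\pi)^s}{2^s\det(W^*W)}\int_{\Delta_S}\f^2J_S^2\int_Ze^{-z^*G_\lambda z}\,dz\,d\lambda.$$
The inner integral is $\pi^{r-s}/\det(G_\lambda|_Z)$. By (\ref{JW}) the limit equals $\pi^{-r}\int\f^2J_S\,d\lambda$, and integration over $x$ gives (\ref{hs}).
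\end{proof}

\begin{lemma}\label{rank} {\rm(Rank Lemma)} Let $I$ be a finite set. For $a\in I$ let $S_a$ be a spanning set and let $U_a$ be an open subset of $M_{S_a}$. Let $c=(c_{ab})_{a,b\in I}$ be a complex matrix with $c_{aa}=1$. Suppose that $U_b\subset T_{S_a}\setminus U_a$ whenever $a\neq b$ and $c_{ab}\neq0$. Then
$$\sum_{a\in I}\nu_{S_a}(U_a)\leq\rank c.$$
\end{lemma}

\begin{proof}
We may delete from $U_a$ the closed set where $W$ has rank less than $|S_a|$, since $J_{S_a}$ vanishes there. Choose smooth functions $0\leq\f_a\leq1$ with compact support in $U_a\times\Delta_{S_a}$. Let $F_a\subset U_a$ be the projection of the support, and let $K_k^a$ be the kernel (\ref{kernel}) built from $\f_a$. Put
$$\gamma=\pi^{-r}\sum_a\iint\f_aJ_{S_a}\,d\lambda\,d\sigma_{S_a}.$$
The supremum of $r!\gamma$ over all choices of the $\f_a$ is $\sum_a\nu_{S_a}(U_a)$. So it is enough to show that $r!\gamma\leq\rank c$.

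Define an operator $\Pi_k$ on $\bigoplus_aL^2(F_a,\sigma_{S_a})$ by
$$(\Pi_kg)_b(y)=\sum_ac_{ab}\int_{F_a}K_k^a(y,x)\,g_a(x)\,d\sigma_{S_a}(x).$$
Every element of its image comes by restriction from a polynomial map of degree at most $k$ from $\C^r$ to the row space of $c$. Hence $\rank\Pi_k\leq\binom{k+r}{r}\rank c$.

By (\ref{trace}), $\tr\Pi_k=(\gamma+o(1))k^r$. The square of the Hilbert--Schmidt norm of $\Pi_k$ is
$$\|\Pi_k\|_2^2=\sum_{a,b}|c_{ab}|^2\int_{F_a}\int_{F_b}|K_k^a(y,x)|^2\,d\sigma_{S_b}(y)\,d\sigma_{S_a}(x).$$
If $a\neq b$ and $c_{ab}\neq0$, then $F_b\subset T_{S_a}$, and the compact sets $F_a$ and $F_b$ are disjoint. By (\ref{decay}) such a term tends to $0$. By (\ref{hs}) and $\f_a^2\leq\f_a$, the terms with $a=b$ add up to at most $(\gamma+o(1))k^r$.

Any operator $\Pi$ of finite rank satisfies $|\tr\Pi|^2\leq\rank\Pi\cdot\|\Pi\|_2^2$, by the Cauchy--Schwarz inequality for its singular values. We apply this to $\Pi_k$, divide by $k^{2r}$ and let $k\to\infty$. The result is $\gamma^2\leq\gamma\,(\rank c)/r!$.
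\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show that for each $X\in L_\A$
\begin{equation}\label{flat}
\sum_{S\,:\,H_S=X}v(S)\,t^{|S|}=\sum_j\beta_j(X)\,t^j+(1+t)E_X(t),
\end{equation}
where $E_X$ has nonnegative coefficients. Multiplying by $q^{\dim X}$ and summing then gives (\ref{morse}). The case $X=\C^r$ is trivial. Otherwise we pass to $\C^r/X$ and assume that $X=0$.

Let $\Ch_j$ be the complex vector space whose basis is the set of spanning sets of size $j$. Let $\partial:\Ch_{j+1}\to\Ch_j$ be the simplicial boundary map with the nonspanning terms dropped, and let $\rho_j$ be its rank. The complex $\Ch$ is the quotient of the exact complex of all subsets of $[N]$ by the subcomplex of nonspanning sets. The maps $A\mapsto H_A$ and $Y\mapsto\{i\mid H_i\supset Y\}$ form a Galois connection between the nonempty nonspanning sets and the open interval $(\C^r,0)$, so these two posets are homotopy equivalent \cite[Section 10]{bj}. Therefore $\dim H_j(\Ch)=\beta_j(0)$, that is,
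\begin{equation}\label{count1}
\dim\Ch_j=\beta_j(0)+\rho_j+\rho_{j-1}.
\end{equation}

We now count the spanning sets in a second way, using a fractional version of the matchings of discrete Morse theory \cite{f}. For a spanning set $S$ and $O\subset[N]\setminus S$, let
$$U(S,O)=\{x\in M_S\mid Q_j(x)<1\mbox{ for }j\in O,\ Q_j(x)>1\mbox{ for }j\notin S\cup O\}.$$
These are the configurations with contacts $S$ and overlaps $O$. The sets $U(S,O)$ are pairwise disjoint, and $U(S,\emptyset)=P_\A^S$. Give each triple $(S,O,A)$ with $S\subset A\subset S\cup O$ the weight $\nu_S(U(S,O))$. By the Partition Lemma, the triples with a given spanning set $A$ have total weight $1$.

Let $I_j$ be the set of triples with $|A|=j$, $O\neq\emptyset$ and $\min O\notin A$, and let $m_j$ be its total weight. The triples with $|A|=j$, $O\neq\emptyset$ and $\min O\in A$ have total weight $m_{j-1}$, as we see by removing $\min O$ from $A$. The triples with $|A|=j$ and $O=\emptyset$ have total weight $v_j$, the sum of $v(S)$ over the spanning sets of size $j$. Thus
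\begin{equation}\label{count2}
\dim\Ch_j=v_j+m_j+m_{j-1}.
\end{equation}
By (\ref{count1}) and (\ref{count2}), equation (\ref{flat}) holds with $E_0(t)=\sum_j(\rho_j-m_j)t^j$. It remains to prove that $m_j\leq\rho_j$.

For $a=(S_a,O_a,A_a)\in I_j$ put $U_a=U(S_a,O_a)$ and $A_a^+=A_a\cup\{\min O_a\}$. Write $[A':A]$ for the coefficient of $A$ in $\partial A'$, and set
\begin{equation}\label{matrix}
c_{ab}=[A_a^+:A_a]\,[A_b^+:A_a],\qquad a,b\in I_j.
\end{equation}
Then $c_{aa}=1$. The matrix $c$ is obtained from the matrix of $\partial:\Ch_{j+1}\to\Ch_j$ by selecting and repeating rows and columns and changing the signs of rows, so $\rank c\leq\rho_j$.

Suppose that $c_{ab}\neq0$. Then $S_a\subset A_a\subset A_b^+\subset S_b\cup O_b$, and hence $U_b\subset T_{S_a}$. If moreover $U_a$ meets $U_b$, then $S_a=S_b$ and $O_a=O_b$. In that case $A_a$ is a $j$-subset of $A_b^+$ which omits $\min O_b$, so $A_a=A_b$ and $a=b$. The Rank Lemma therefore applies, and it gives $m_j\leq\rank c\leq\rho_j$.

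Finally, let $\A$ be a hyperplane arrangement. The left side of (\ref{flat}) is then a single monomial. A nonzero $E_X$ would give the right side at least two positive coefficients, so $E=0$. To pass to arbitrary radii we check that $v(S)$ is continuous in the radii for each independent set $S$. Write $h_i(x)=R_ie^{\ii\theta_i}$ for $i\in S$. If $j\notin S$ and $H_j\supset H_S$, then $h_j$ is a combination of these $h_i$ with at least two nonzero coefficients. So $|h_j(x)|^2$ is a nonconstant trigonometric polynomial in $\theta$, and its level sets have measure zero. Continuity follows by bounded convergence.
\end{proof}

\begin{example}
For the balls of Section \ref{sec:braid}, $L_\A$ is the partition lattice for every $d$. Its only nonzero $\beta_j(0)$ is $\beta_{n-1}(0)=(n-1)!$. By (\ref{flat}),
$$w_0-w_1+\cdots+(-1)^gw_g=(n-1)!+(-1)^g\,[t^{n-1+g}]E_0(t).$$
This proves (\ref{braid}) and the statement about its partial sums.

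As a check, we compute the volume of the triangle for $d=2$, $n=3$ and $R_{ij}=1$ from the definition. Its edges are unit vectors $y_1,y_2,y_3\in\C^2$ with sum $0$. Write $y_1^*y_2=-\frac12+\ii\eta$. Expanding (\ref{J}) in the coordinates $y_1,y_2$ gives $J_S=(\frac34-\eta^2)(\lambda_1+\lambda_2+\lambda_3)$, so $4!\int J_S\,d\lambda=3(\frac34-\eta^2)$. Under $\pi^{-4}\sigma_S$ the variable $\eta$ has density $1/2\pi$. Hence
$$w_1=\frac1{2\pi}\int_{-\sqrt3/2}^{\sqrt3/2}3\Big(\frac34-\eta^2\Big)d\eta=\frac{3\sqrt3}{4\pi},$$
which is the excess in (\ref{three}).
\end{example}

\section{Volumes of strata and the Orlik--Solomon algebra}
\label{sec:os}

In this section and the next, $\A$ is a hyperplane arrangement and the radii are arbitrary. The numbers $v(B)$, for the bases $B$ of $\A$, add up to $|\chi_\A(0)|$. We show that the Orlik--Solomon algebra restricts how this total can be divided among the bases.

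The top degree part of the Orlik--Solomon algebra \cite{os} is $\OS^r(\A)=\Ch_r/\partial\Ch_{r+1}$. It has dimension $|\chi_\A(0)|$ and is spanned by the classes $e_B$ of the bases, which we call {\bf monomials}. For a family $\F$ of bases put
$$\delta_\A(\F)=\dim\big(\OS^r(\A)/\langle e_B\mid B\notin\F\rangle\big).$$

\begin{proposition}\label{family}
For every family $\F$ of bases, $\sum_{B\in\F}v(B)\geq\delta_\A(\F)$.
\end{proposition}

\begin{proof}
By continuity we may assume that the radii are generic. The triples in $I_r$ are the triples $(B,O,B)$ with $B$ a base and $O\neq\emptyset$. Those with a given $B$ have total weight $1-v(B)$, because $\nu_B$ is a probability measure. Let $\partial_\F$ consist of the rows indexed by $\F$ of the matrix of $\partial:\Ch_{r+1}\to\Ch_r$. Apply the Rank Lemma to the triples with $B\in\F$ and the corresponding principal submatrix of (\ref{matrix}). We obtain
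$$\sum_{B\in\F}(1-v(B))\leq\rank\partial_\F.$$
The cokernel of $\partial_\F$ has dimension $\delta_\A(\F)$, so $\rank\partial_\F=|\F|-\delta_\A(\F)$.
\end{proof}

\begin{corollary}\label{polytope}
For any radii there is a probability distribution on the bases of the vector space $\OS^r(\A)$ consisting of monomials, under which each $e_B$ occurs with probability $v(B)$.
\end{corollary}

\begin{proof}
Proposition \ref{family}, applied to the complement of $\F$, gives $\sum_{B\in\F}v(B)\leq\dim\langle e_B\mid B\in\F\rangle$. Equality holds for the family of all bases. By Edmonds' theorem \cite{e}, the nonnegative vectors satisfying these conditions are the convex combinations of the indicator vectors of the bases of the matroid formed by the $e_B$.
\end{proof}

For $R_1\ll\cdots\ll R_N$ it is shown in \cite{mp} that $v(B)$ is $1$ if $B$ contains no broken circuit, and $0$ otherwise. In that case the distribution is concentrated on the no broken circuit basis.

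\section{Polymers in any dimension}
\label{sec:dim}

We now use Proposition \ref{family} to bound the volume of the polymers in $\R^D$ defined by Helmuth \cite{h}.

Let $D\geq2$. Assume either that the forms $h_i$ have real coefficients, or that $D$ is even, in which case we identify $\R^D$ with $\C^{D/2}$. Then $h_i(x)\in\R^D$ makes sense for $x\in(\R^D)^r$. For a base $B$, choose the vectors $h_i(x)$, $i\in B$, independently and uniformly on the spheres of radii $R_i$. They determine $x$. Let $v_D(B)$ be the probability that $|h_j(x)|>R_j$ for all $j\notin B$. The {\bf volume of connected polymers in $\R^D$} is
$$\vol CP_\A(\R^D)=\vol(S^{D-1})^r\sum_Bv_D(B).$$

\begin{theorem}\label{dim}
For all $D\geq2$, all radii and every family $\F$ of bases, $\sum_{B\in\F}v_D(B)\geq\delta_\A(\F)$. In particular,
\begin{equation}\label{lower}
\vol CP_\A(\R^D)\geq|\chi_\A(0)|\vol(S^{D-1})^r.
\end{equation}
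Equality holds in {\rm(\ref{lower})} if $D=2$, and for every $D$ if $R_1\ll\cdots\ll R_N$.
\end{theorem}

As in \cite{kw,h}, we project to $\R^{D-2}$, so that the fibers are spaces of planar polymers. The projections of different strata have different densities. For this reason the total volume of a fiber does not suffice, and we need the bounds for families.

\begin{proof}
For $D=2$ this is Proposition \ref{family} and Theorem \ref{main}. Let $D\geq3$ and write $x=(z,y)\in\C^r\times(\R^{D-2})^r$. Let $\A(y)$ be the subarrangement of those $H_i$ for which $|h_i(y)|<R_i$, with the radii $(R_i^2-|h_i(y)|^2)^{1/2}$. For a base $B\subset\A(y)$, let $v^y(B)$ be its planar normalized volume in $\A(y)$. Let $\kappa(B)$ be the Lebesgue measure of $\{y\mid B\subset\A(y)\}$, which is finite and positive.

By Archimedes' theorem, a uniform point on a sphere in $\C\times\R^{D-2}$ projects to a uniform point of the ball in $\R^{D-2}$. Given the projection, the point is uniform on a circle. Since $y\mapsto(h_i(y))_{i\in B}$ is a linear isomorphism, it follows that
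\begin{equation}\label{arch}
v_D(B)=\frac1{\kappa(B)}\int_{\{y\,\mid\, B\subset\A(y)\}}v^y(B)\,dy.
\end{equation}

List $\F$ as $B_1,\ldots,B_p$ with $\kappa(B_1)\geq\cdots\geq\kappa(B_p)$. Let $N_l\subset\OS^r(\A)$ be the span of the $e_B$ with $B\notin\{B_l,\ldots,B_p\}$, and let $\Lambda=\{l\mid e_{B_l}\notin N_l\}$. The monomials $e_{B_m}$ with $m\in\Lambda$ and $m\geq l$ form a basis of $\OS^r(\A)/N_l$. In particular $|\Lambda|=\delta_\A(\F)$.

Fix $y$ such that $\A(y)$ has rank $r$, and put $\F_l=\{B_m\subset\A(y)\mid m\geq l\}$. The natural map $\OS^r(\A(y))\to\OS^r(\A)/N_l$ kills the monomials indexed by bases outside $\F_l$. It sends the $e_{B_m}$ with $B_m\in\F_l$ and $m\in\Lambda$ to independent vectors. By Proposition \ref{family},
$$\sum_{B\in\F_l}v^y(B)\geq\delta_{\A(y)}(\F_l)\geq\#\{m\in\Lambda\mid B_m\in\F_l\}.$$
Multiply by $1/\kappa(B_l)-1/\kappa(B_{l-1})\geq0$, where $1/\kappa(B_0)$ means $0$, and sum over $l$. This gives
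$$\sum_{m\,:\,B_m\subset\A(y)}\frac{v^y(B_m)}{\kappa(B_m)}\geq\sum_{m\in\Lambda\,:\,B_m\subset\A(y)}\frac1{\kappa(B_m)}.$$
Both sides vanish if $\A(y)$ has rank less than $r$. Integrating over $y$ and using (\ref{arch}), we get $\sum_{B\in\F}v_D(B)\geq|\Lambda|=\delta_\A(\F)$.

For $R_1\ll\cdots\ll R_N$ we use the broken circuit argument of \cite{kw,mp}. Let $B$ be a base and let $j\notin B$. If $j$ is the largest element of the circuit in $B\cup\{j\}$, the triangle inequality gives $|h_j(x)|<R_j$ for all choices of directions. Otherwise it gives $|h_j(x)|>R_j$ for all choices. So $v_D(B)$ is $0$ or $1$ and does not depend on $D$, and the equality for $D=2$ carries over.
\end{proof}

\begin{example}
The space of branched polymers formed by $n$ balls of any radii in $\R^D$ has volume at least $(n-1)!\vol(S^{D-1})^{n-1}$.
\end{example}

\section{Volumes and the topology of $P_\A$ and $CP_\A$}
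\label{sec:top}

We finish by comparing volumes with the cohomology of the complement $C_\A=\C^r\setminus\bigcup_iH_i$ of a subspace arrangement. As in \cite{mp}, radial scaling is a deformation retraction of $C_\A$ onto $P_\A$.

\begin{corollary}\label{betti}
For generic radii there is a polynomial $\widetilde E$ with nonnegative coefficients such that
$$\sum_{S\subset[N]}v(S)\,t^{2r(S)-|S|}=\sum_i\dim H^i(C_\A,\C)\,t^i+(1+t)\widetilde E(t).$$
\end{corollary}

\begin{proof}
The Goresky--MacPherson formula \cite[Part III, Theorem A]{gm} states that $\dim H^i(C_\A,\C)=\sum_X\beta_{2c(X)-i}(X)$, where $c(X)$ is the complex codimension of $X$. Replace $t$ by $1/t$ in (\ref{flat}), multiply by $t^{2c(X)}$ and sum over $X$. We obtain $\widetilde E=\sum_Xt^{2c(X)-1}E_X(1/t)$. This is a polynomial, since (\ref{flat}) shows that $\deg E_X<c(X)$.
\end{proof}

The exponent $2r(S)-|S|$ is the real dimension of the stratum whose volume is $v(S)$. So the volumes of the strata satisfy the same inequalities as the numbers of cells in a finite cell complex homotopy equivalent to $C_\A$. For hyperplanes all of these are equalities, which is the agreement between volumes and Betti numbers observed in \cite{mp}.

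M\'esz\'aros and Postnikov conjectured that for a hyperplane arrangement the space $CP_\A$ is itself homotopy equivalent to $C_\A$, provided that $R_{i_0}\leq\sum_l|c_l|R_{i_l}$ for every linear relation $h_{i_0}=\sum_lc_lh_{i_l}$. This fails for the graphical arrangement of the $4$-cycle.

\begin{proposition}\label{counter}
In $\C^3$ let $h_i=x_i$ for $i\leq3$ and $h_4=-x_1-x_2-x_3$. For small $\e>0$ the radii $(1,1,1,3-\e)$ satisfy the condition above, but $CP_\A$ and $C_\A$ have first Betti numbers $7$ and $4$, respectively.
\end{proposition}

\begin{proof}
Up to scaling, the only relation is $h_1+h_2+h_3+h_4=0$, and each radius is less than the sum of the others. The first Betti number of $C_\A$ is the number of hyperplanes.

The argument of $x_1$ identifies $CP_\A$ with $S^1\times Y$, where $Y$ is the quotient of $CP_\A$ by rotations. Let $Y_i\subset Y$ be the part where $|h_j|=R_j$ for all $j\neq i$. It is the subset $\{|h_i|\geq R_i\}$ of a $2$-torus. The four sets $Y_i$ cover $Y$, and any two of them intersect in the set $L$ where all four constraints are equalities.

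On the torus for $i=4$, the function $|h_4|$ attains its maximum $3$ at a single nondegenerate critical point. By the Morse lemma, $Y_4$ is a closed disk with boundary $L$. On the torus for $i\leq3$ we have $|h_i|=|3-\e-e^{\ii\theta_1}-e^{\ii\theta_2}|$. This attains its minimum $1-\e$ only at $\theta=0$, and the minimum is nondegenerate, also for $\e=0$. By the Morse lemma with a parameter, $Y_i$ is the complement of an open disk with boundary $L$. Collapsing $Y_4$ to a point shows that $Y$ is homotopy equivalent to a wedge of three $2$-tori. Hence the first Betti number of $CP_\A$ is $1+6=7$.
\end{proof}

This example does not decide the conjecture for packings of disks, that is, for the braid arrangement with $R_{ij}=r_i+r_j$.

\begin{thebibliography}{99}

\bibitem{be} R. Berman, Bergman kernels and local holomorphic Morse inequalities, {\it Math. Z.} {\bf 248} (2004), 325--344.

\bibitem{bj} A. Bj\"orner, Topological methods, in {\it Handbook of Combinatorics}, Elsevier, 1995, 1819--1872.

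\bibitem{bi} D. C. Brydges and J. Z. Imbrie, Branched polymers and dimensional reduction, {\it Ann. of Math.} {\bf 158} (2003), 1019--1039.

\bibitem{d} J.-P. Demailly, Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie, {\it Ann. Inst. Fourier} {\bf 35} (1985), 189--229.

\bibitem{dh} J. J. Duistermaat and G. J. Heckman, On the variation in the cohomology of the symplectic form of the reduced phase space, {\it Invent. Math.} {\bf 69} (1982), 259--268.

\bibitem{e} J. Edmonds, Submodular functions, matroids, and certain polyhedra, in {\it Combinatorial Structures and their Applications}, Gordon and Breach, 1970, 69--87.

\bibitem{f} R. Forman, Morse theory for cell complexes, {\it Adv. Math.} {\bf 134} (1998), 90--145.

\bibitem{gm} M. Goresky and R. MacPherson, {\it Stratified Morse Theory}, Springer, 1988.

\bibitem{gr} J. Groeneveld, Two theorems on classical many-particle systems, {\it Phys. Lett.} {\bf 3} (1962), 50--51.

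\bibitem{h} T. Helmuth, Dimensional reduction for generalized continuum polymers, arXiv:1605.09093 (2016).

\bibitem{kw} R. Kenyon and P. Winkler, Branched polymers, {\it Amer. Math. Monthly} {\bf 116} (2009), 612--628.

\bibitem{mp} K. M\'esz\'aros and A. Postnikov, Branched polymers and hyperplane arrangements, {\it Discrete Comput. Geom.} {\bf 50} (2013), 22--38. We refer to arXiv:0909.4547, version of December 2009.

\bibitem{os} P. Orlik and L. Solomon, Combinatorics and topology of complements of hyperplanes, {\it Invent. Math.} {\bf 56} (1980), 167--189.

\bibitem{rs} R. M. Range and Y.-T. Siu, Uniform estimates for the $\bar\partial$-equation on domains with piecewise smooth strictly pseudoconvex boundaries, {\it Math. Ann.} {\bf 206} (1973), 325--354.

\end{thebibliography}

\end{document}
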